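\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\pp}{\mathbf P^2}
\newcommand{\C}{\mathbb C}
\newcommand{\cO}{\mathcal O}
\newcommand{\cD}{\mathcal D}
\newcommand{\g}{\mathfrak g}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Char}{Char}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\rk}{rk}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{defn}[theorem]{Definition}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\title{Holonomic moduli spaces of sheaves on rational Poisson surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

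\begin{document}
\maketitle

\begin{abstract}
We determine when the moduli spaces of stable sheaves of rank $r$ and first Chern class $c_1$ on a rational Poisson surface $S$ are holonomic Poisson manifolds. They are holonomic for all $c_2$ if and only if the anticanonical curve is at worst nodal and $r$ is coprime to $c_1\cdot K_S$. For a nodal curve we compute the dimension of the characteristic variety in every positive rank, and on the projective plane we do the same for the Bridgeland moduli spaces. As an application, when the curve is smooth we compute the Poisson cohomology of the projective holonomic moduli spaces and obtain an unobstructedness theorem.
\end{abstract}

\section*{Introduction}

A Poisson structure on a projective surface induces Poisson structures on its moduli spaces of sheaves \cite{Ty,Bo,Ra}. These usually degenerate, and their local structure is complicated. Matviichuk, Pym and Schedler \cite{MPS2} decided when the Hilbert schemes of points are all \emph{holonomic}, a condition which makes every local deformation problem finite-dimensional. In this paper we solve this problem in arbitrary rank on rational surfaces.\\

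\textbf{Holonomic Poisson manifolds:} The deformations of a complex Poisson manifold $(X,\pi)$ are governed by the complex $(\wedge^\bullet T_X,d_\pi)$, whose hypercohomology is the Poisson cohomology $H^\bullet_\pi(X)$. Pym and Schedler \cite{PS} attach to this complex a coisotropic subvariety $\Char(X)\subset T^*X$, and call $X$ holonomic if $\dim\Char(X)=\dim X$. They show that the complex is then a shifted perverse sheaf and that $X$ is log symplectic.\\

\textbf{The moduli spaces:} Let $S$ be a smooth complex projective rational surface, let $0\ne s\in H^0(-K_S)$, and let $D$ be the zero divisor of $s$. We call $D$ \emph{nodal} if it is reduced with at worst nodes; this includes smooth curves. Throughout, $M$ is a non-empty moduli space of one of two types.
\begin{enumerate}
\item[(I)] The space $M_H(r,c_1,c_2)$ of Gieseker stable sheaves of rank $r\ge1$ on $S$, for any polarization $H$.
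\item[(II)] For $S=\pp$, the space of $\sigma_{\beta,t}$-stable objects of class $w$ in the tilted heart. Here $\sigma_{\beta,t}$, $t>0$, is a Bridgeland stability condition as in \cite{ABCH}, and $w$ has rank $r\geq1$, slope greater than $\beta$, and $\chi(w,w)\le0$.
\end{enumerate}
The spaces of type (II) arise in the minimal model program for those of type (I) \cite{ABCH,LZ1}. Put
\[n=\dim M,\qquad h=\gcd(r,\,c_1\cdot K_S).\]
We consider two questions.
\begin{enumerate}
\item When is $M$ holonomic?
\item When it is, what is its Poisson cohomology?
\end{enumerate}
Our answer to the first question is the following.

\begin{theorem}[Theorem \ref{thm:nodal}, Theorem \ref{thm:wild}]\label{thm:A}
\leavevmode
\begin{enumerate}
\item If $D$ is nodal, then $\dim\Char(M)=n+h-1$. In particular, $M$ is holonomic if and only if $h=1$.
\item If $D$ is not nodal, then for any $H$, $r$ and $c_1$, the space $M_H(r,c_1,c_2)$ is not holonomic when $c_2$ is sufficiently large.
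\end{enumerate}
\end{theorem}

Some bound on $c_2$ is needed in the second part, since $S$ itself is holonomic whenever $D$ is reduced \cite{PS}. We do not determine the exceptions with small $c_2$.

The theorem r.\,h.\,s.\ is controlled by the derived restriction $V=F|_D$ of a point $F\in M$. The kernel of the Poisson tensor at $F$ is $\End(V)/\C$, so a point of $\Char(M)$ over $F$ is represented by an endomorphism $A$ of $V$. The generalized eigenspaces of $A$ are direct summands of $V$. Write $v(V)=(\rk V,\chi(V))$.

\begin{theorem}[Theorem \ref{thm:eq}]\label{thm:B}
Let $D$ be arbitrary. If $A\in\End(V)$ represents a point of $\Char(M)$, then the class $v(V')$ of every generalized eigenspace $V'$ of $A$ is a positive multiple of $v(V)$. In particular, $A$ has at most $h$ eigenvalues.
\end{theorem}

For $h=1$ this places $\Char(M)$ inside an analogue of Laumon's global nilpotent cone \cite{La}.

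The first part of Theorem \ref{thm:A} is proved in three steps. First, on any Poisson manifold, a syzygy among the symbols of the Hamiltonian vector fields gives a homotopy of the Poisson complex, and often an equation for the characteristic variety. Second, on $M$ each power $A\mapsto A^k$ extends to such a syzygy, which gives Theorem \ref{thm:B}. Third, on a nodal curve each indecomposable summand of $V$ has at most one modulus, and we balance these moduli against the conditions on the eigenvalues.

We answer the second question when $D$ is smooth.

\begin{theorem}[Theorem \ref{thm:coh}, Corollary \ref{cor:def}]
Suppose that $D$ is smooth, $h=1$ and $M$ is projective. Let $U\subset M$ be the open set where the Poisson structure is non-degenerate. Then $H^\bullet_\pi(M)\cong H^\bullet(U,\C)$. If in addition $h^1(\cO_M)=h^2(\cO_M)=0$, then the versal deformation of $(M,\pi)$ has a smooth base of dimension $b_2(U)$.
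\end{theorem}

\textbf{Related Work.} Pym and Schedler \cite{PS} obtain one equation for $\Char(X)$ from the Batalin--Vilkovisky operator. This proves holonomicity when the symplectic leaves form locally finitely many orbits under the modular vector field. That hypothesis already fails for Hilbert schemes, and our Lemma \ref{lem:homotopy} extends their argument. Log symplectic manifolds with normal crossings are treated in \cite{MPS1}.

The closest result is in \cite{MPS2}: all Hilbert schemes of a Poisson surface are holonomic if and only if $D$ is nodal. The proof uses toric degenerations. It applies to arbitrary surfaces and gives finer information for small numbers of points. Ran \cite{Ran} had earlier studied the deformations of these Hilbert schemes for smooth $D$. We know of no earlier holonomicity theorem for moduli of sheaves of higher rank on a surface.

The relation between symplectic leaves and restriction to $D$ is due to Bottacin and Rains, see \cite{Ra}. Lemma \ref{lem:lie} is the counterpart of a result on Feigin--Odesskii brackets in \cite{MP,GM}. For type (II) we use two results of Li and Zhao: the comparison of $F$ with $F(-3)$ in \cite{LZ1}, and the Poisson structure constructed in \cite{LZ2}.\\

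\textbf{Organization.} Section \ref{sec1} describes the Poisson tensor in terms of objects on $D$. Section \ref{sec2} produces the equations for the characteristic variety. Theorem \ref{thm:A} is proved in Section \ref{sec3}. Section \ref{sec4} contains the applications and an example.

\section{Poisson structures on moduli spaces}\label{sec1}

In Section \ref{sec1.1} we collect the facts needed from \cite{PS}. Section \ref{sec1.2} studies restriction to $D$, and Section \ref{sec1.3} identifies the conormal Lie algebras of $M$.

\subsection{Review and notations: the characteristic variety}\label{sec1.1}

Let $(X,\pi)$ be a complex Poisson manifold, and regard $\pi$ as a map $T^*X\to TX$. The kernel $\g_x$ of $\pi_x$ is a Lie algebra under $[df,dg]=d\{f,g\}(x)$, called the \emph{conormal Lie algebra}. Up to sign, the modular vector field restricts to the linear form $\tr\circ\ad$ on $\g_x$. A symplectic leaf is \emph{characteristic} if the modular vector field is tangent to it, that is, if its conormal Lie algebra is unimodular.

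Let $\mathcal M^j=\wedge^jT_X\otimes\cD_X$ be the right $\cD_X$-module of differential operators $\cO_X\to\wedge^jT_X$. Composition with $d_\pi$ makes $\mathcal M^\bullet$ a complex, and $\mathcal M^\bullet\otimes_{\cD_X}\cO_X=(\wedge^\bullet T_X,d_\pi)$.

\begin{defn}
The variety $\Char(X)\subset T^*X$ is the union of the characteristic varieties of the cohomology modules of $\mathcal M^\bullet$.
\end{defn}

\begin{prop}[\cite{PS}, Sections 2 and 3]\label{prop:PS}
\leavevmode
\begin{enumerate}
\item The fibre of $\Char(X)$ over $x$ is contained in $\g_x$.
\item If $X_0$ is symplectic, then $\Char(X_0\times X')$ is the product of the zero section of $T^*X_0$ with $\Char(X')$. If $\pi=0$, then $\Char(X)=T^*X$.
\item If $X$ is holonomic, then its characteristic leaves are locally finite in number.
\end{enumerate}
\end{prop}

By Weinstein's splitting theorem \cite{We}, near any point $X$ is a product $X_0\times X'$, where $X_0$ is symplectic and the Poisson structure of $X'$ vanishes at the given point.

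\subsection{Restriction to the anticanonical curve}\label{sec1.2}

Since $S$ is rational, $h^0(\cO_D)=h^1(\cO_D)=1$, and adjunction gives $\omega_D\cong\cO_D$. As $D$ is connected, a perfect complex $V$ on $D$ has a well-defined rank. We set $v(V)=(\rk V,\chi(V))$. For perfect complexes, Serre duality and Riemann--Roch give
\begin{equation}\label{eq:RR}
\begin{split}
\Ext^1(V,V')&\cong\Hom(V',V)^*,\\
\chi(V,V')&=\rk(V)\chi(V')-\rk(V')\chi(V).
\end{split}
\end{equation}
Let $i:D\to S$ be the inclusion. For $F\in M$ we always write $V=Li^*F$. Its class $v=(r,c_1\cdot D)$ is $h$ times a primitive vector.

For type (II) we need the following statement.

\begin{prop}[\cite{LZ1}, Section 2.2]\label{prop:LZ}
Let $F$ be a point of a moduli space of type \emph{(II)}. Then the heart of some stability condition on $\pp$ contains both $F$ and $F(-3)[1]$.
\end{prop}

This is established there in the proof of the $\Ext^2$ vanishing lemma. If the numerical wall for $F$ through $\sigma_{\beta,t}$ has diameter greater than $3$, it crosses its translate by $\cO(-3)$. At the crossing point $F$ and $F(-3)$ are stable, with $0<\phi(F)-\phi(F(-3))<1$, and one rotates the heart. Otherwise $F$ and $F(-3)[1]$ both lie in $\langle\cO(k-1)[2],\cO(k)[1],\cO(k+1)\rangle$ for some $k$.

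\begin{lemma}\label{lem:pos}
Let $F\in M$.
\begin{enumerate}
\item We have $\End(F)=\C$, and $\Ext^j(F,F)=0$ for $j\neq0,1$.
\item If $V'\ne0$ is a direct summand of $V$ with $\chi(V,V')=0$, then $v(V')$ is a positive integer multiple of $v/h$.
\end{enumerate}
\end{lemma}

\begin{proof}
Stable objects are simple and have no negative self-extensions. In the second statement, \eqref{eq:RR} shows that $v(V')$ is an integer multiple of $v/h$, so only positivity is in question.

In type (I), a map $F\to F(-D)\subset F$ is a scalar whose image lies in a proper subsheaf, so it is zero. Hence $\Ext^2(F,F)=0$. Since $F$ is torsion free, $V$ and $V'$ are sheaves. Being perfect, $V'$ is free at the generic points of $D$. So either $\rk V'>0$, or $V'$ has finite length and $\chi(V')>0$. This gives positivity.

In type (II), Proposition \ref{prop:LZ} gives $\Ext^j(F,F(-3))=0$ for $j\le0$, and the first statement follows by Serre duality. The triangle $F\to i_*V\to F(-3)[1]$ shows that $i_*V$ and its summand $i_*V'$ are non-zero objects of the same heart. The class of $i_*V'$ in $K(\pp)$ is a linear function of $v(V')$. The ratio of the central charges of two non-zero objects of a heart is never a real number $\le0$, which gives positivity.
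\end{proof}

Thus $M$ is smooth, with $T_FM=\Ext^1(F,F)$ and $T^*_FM=\Ext^1(F,F\otimes K_S)$. Its Poisson tensor $\pi$ is multiplication by $s$ \cite{Bo,Ra,LZ2}. The triangle $F\otimes K_S\to F\to i_*V$ shows that $\Ext^j(V,V)=0$ for $j\ne0,1$, and gives the exact sequence
\begin{equation}\label{eq:les}
0\to\C\to\End(V)\xrightarrow{\ \delta\ }T^*_FM\xrightarrow{\ \pi\ }T_FM\xrightarrow{\ \kappa\ }\Ext^1(V,V)\to\C\to0.
\end{equation}
Here $\kappa$ is the Kodaira--Spencer map of the restricted family. The boundary map commutes with composition and with traces, and it identifies $H^1(\cO_D)$ with $H^2(K_S)=\C$. Normalizing $\Tr:\Ext^1(V,V)\to\C$ accordingly, we have
\begin{equation}\label{eq:pair}
\langle\delta A,u\rangle=\Tr\big(A\,\kappa(u)\big)\qquad\text{for }A\in\End(V),\ u\in T_FM.
\end{equation}

\subsection{The conormal Lie algebra}\label{sec1.3}

We need \eqref{eq:les} in families and at the level of cochains. Let $B=\operatorname{Spec}R$ be an affine \'etale chart of $M$ carrying a universal family $\mathcal F$. Represent the restriction of $\mathcal F$ to $D\times B$ by a bounded complex $\mathcal P$ of vector bundles. Cover $D$ by two affine open sets $D_0,D_1$, with intersection $D_{01}$. Let $\mathcal C$ be the dg $R$-algebra of triples $(A_0,A_1,A(z))$, where
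\[A_j\in\End^\bullet(\mathcal P|_{D_j\times B}),\qquad A(z)\in\End^\bullet(\mathcal P|_{D_{01}\times B})\otimes\C[z,dz],\]
and $A(z)$ restricts to $A_j$ at $z=j$. This is the Thom--Whitney model of $\RHom(\mathcal P,\mathcal P)$. It is bounded and flat over $R$, and it commutes with base change.

Taking the supertrace of $A(z)$, integrating over $0\le z\le1$, and passing to the \v Cech class in $H^1(\cO_{D\times B})=R$ defines $\Tr:\mathcal C^1\to R$. This map kills graded commutators and coboundaries. On cohomology it induces the trace above.

Write $T$ and $\Omega$ for the tangent and cotangent modules of $R$. By Lemma \ref{lem:pos}, and because $B$ is affine,
\[\RHom(\mathcal F,\mathcal F)\simeq R\oplus T[-1],\qquad\RHom(\mathcal F,\mathcal F\otimes K_S)\simeq\Omega[-1]\oplus R[-2].\]
Hence $\mathcal C$ is quasi-isomorphic to the direct sum of $R$, $R[-1]$, and the complex $\pi:\Omega\to T$ in degrees $0,1$. As these modules are projective, we obtain $R$-linear maps
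\begin{equation}\label{eq:chain}
\alpha:\Omega\to\mathcal C^0,\qquad\tilde\kappa:T\to\mathcal C^1,\qquad\text{with}\quad d\circ\alpha=\tilde\kappa\circ\pi,\quad d\circ\tilde\kappa=0.
\end{equation}
At each point $\tilde\kappa$ induces $\kappa$. For $\xi\in\g_F$ the element $\alpha(\xi)$ is a cocycle, and its class $A_\xi\in\End(V)$ satisfies $\delta A_\xi=\xi$. We fix the sign of $\delta$ so that this holds.

\begin{lemma}\label{lem:lie}
Up to sign, $\delta:\End(V)/\C\to\g_F$ is an isomorphism of Lie algebras. If $E\in\End(V)$ is an idempotent with image $V'$, then $\tr\ad(E)=\chi(V,V')$.
\end{lemma}

\begin{proof}
Let $\xi,\eta\in\g_F$ and $u\in T_FM$. Pull back along the map $\operatorname{Spec}\C[\epsilon]/(\epsilon^2)\to B$ given by $u$, and lift $\xi$ to a covector $\tilde\xi$. Then $\pi\tilde\xi=\epsilon u'$ for some $u'\in T_FM$, and $\langle[\xi,\eta],u\rangle=\langle\eta,u'\rangle$.

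By \eqref{eq:chain}, $d\alpha(\tilde\xi)=\epsilon\tilde\kappa(u')$. So $\kappa(u')$ is the obstruction to extending $A_\xi$ over the first order deformation $\kappa(u)$ of $V$, which is $\pm[\kappa(u),A_\xi]$. Using \eqref{eq:pair} twice,
\[\langle\eta,u'\rangle=\pm\Tr\big(A_\eta[\kappa(u),A_\xi]\big)=\pm\Tr\big([A_\xi,A_\eta]\kappa(u)\big)=\pm\langle\delta[A_\xi,A_\eta],u\rangle.\]
This proves the first statement. For the second, write $V=V'\oplus V''$. Then $\tr\ad(E)=\hom(V'',V')-\hom(V',V'')$, which equals $\chi(V'',V')=\chi(V,V')$ by \eqref{eq:RR}.
\end{proof}

\begin{cor}\label{cor:leaves}
The leaf through $F$ is characteristic if and only if $\chi(V,V')=0$ for every direct summand $V'$ of $V$. This holds when $V$ is indecomposable, and for $h=1$ it holds only then.
\end{cor}

\begin{proof}
The algebra $\End(V)$ is spanned by idempotents and nilpotents, and $\tr\circ\ad$ vanishes on nilpotents. Apply Lemmas \ref{lem:lie} and \ref{lem:pos}.
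\end{proof}

\section{Equations for the characteristic variety}\label{sec2}

Section \ref{sec2.1} contains the main technical lemma, which holds on any Poisson manifold. We apply it to $M$ in Section \ref{sec2.2}.

\subsection{Homotopies from syzygies}\label{sec2.1}

\begin{defn}
A \emph{syzygy of degree $k$} on a Poisson manifold $X$ is a holomorphic map $a:T^*X\to T^*X$ over $X$, homogeneous polynomial of degree $k$ on the fibres, such that $\langle a(\xi),\pi\xi\rangle=0$ for all $\xi\in T^*X$.
\end{defn}

Differentiating this identity in $\xi$ shows that $a(\g_x)\subset\g_x$. The identity map is a syzygy, and for it the next lemma is the Batalin--Vilkovisky argument of \cite{PS}.

\begin{lemma}\label{lem:homotopy}
Let $a$ be a syzygy near $x$, let $\xi\in\g_x$, and put $t=a(\xi)$. Suppose that $t$ commutes with the centralizer of $\xi$ in $\g_x$, and that $\tr\ad(t)\ne0$. Then $(x,\xi)\notin\Char(X)$.
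\end{lemma}

\begin{proof}
Choose a Weinstein splitting $X_0\times X'$. Restricting $a$ to covectors over $X'$ with zero $X_0$-component, and projecting to $T^*X'$, gives a syzygy on $X'$. By Proposition \ref{prop:PS} we may therefore assume $\pi_x=0$, so that $\g_x=T^*_xX$.

Take coordinates $x^i$ and put $\pi^{ij}=\{x^i,x^j\}$. On polyvector fields, let $\theta_i$ be exterior multiplication by $\partial/\partial x^i$, let $\iota^i$ be contraction with $dx^i$, and let $\partial_i$ differentiate the coefficients. We sum over repeated indices. Up to an overall sign,
\[d_\pi=\theta_i\rho^i-\tfrac12(\partial_l\pi^{ij})\,\theta_i\theta_j\iota^l,\qquad\text{where }\rho^i=\pi^{ij}\partial_j.\]
Write $a=a_m\,dx^m$, of degree $k$. Let $\hat a_m$ be the differential operator obtained from $a_m$ by replacing $\xi_j$ with $\partial_j$, with the derivatives placed on the right. Consider the null-homotopic chain map
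\[L=d_\pi\circ(\iota^m\hat a_m)+(\iota^m\hat a_m)\circ d_\pi.\]
Using $\iota^m\theta_i+\theta_i\iota^m=\delta^m_i$, we find
\[L=\hat a_i\rho^i+\Big([\rho^i,\hat a_m]-(\partial_m\pi^{ji})\hat a_j\Big)\theta_i\iota^m+(\text{terms of order}<k).\]
The symbol of $\hat a_i\rho^i$ in order $k+1$ is $a_i\pi^{ij}\xi_j$, which vanishes identically. So $L$ has order at most $k$. We compute its symbol $\sigma(L)$ of order $k$ at $(x,\xi)$.

Let $b:\g_x\to\g_x$ be the derivative of $a|_{\g_x}$ at $\xi$. The symbol of $\hat a_i\rho^i$ in order $k$ is
\[\frac{\partial a_i}{\partial\xi_l}(\partial_l\pi^{ij})\xi_j=-\tr(b\circ\ad\xi).\]
Since $\pi_x=0$, the symbol of $[\rho^i,\hat a_m]$ is $-(\partial a_m/\partial\xi_l)(\partial_l\pi^{ij})\xi_j$. Therefore
\[\sigma(L)=-\tr(b\circ\ad\xi)+N^i_m\theta_i\iota^m,\]
where $N^i_m$ is the matrix of $N=b\circ\ad\xi-\ad t$, so that $N(dx^i)=N^i_mdx^m$.

Differentiating the syzygy identity in the base directions at $x$ gives $[a(\eta),\eta]=0$ for all $\eta\in\g_x$. Evaluating and differentiating at $\eta=\xi$, we obtain
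\[[t,\xi]=0,\qquad\ad\xi\circ b=\ad t.\]
It follows that $\ad\xi\circ N=[\ad t,\ad\xi]=0$. On the kernel of $\ad\xi$ we have $N=-\ad t=0$ by hypothesis. So $N^2=0$, and the derivation $N^i_m\theta_i\iota^m$ of $\wedge^\bullet T_xX$ is nilpotent. The scalar term equals $-\tr\ad(t)\ne0$. Hence $\sigma(L)$ is invertible at $(x,\xi)$.

Composition with $L$ is a $\cD_X$-linear endomorphism of each $\mathcal M^j$. Since its symbol is invertible at $(x,\xi)$, the characteristic varieties of its kernel and cokernel miss this point. Coherent modules with this property form a Serre subcategory. In the quotient category, $L$ is a null-homotopic automorphism of $\mathcal M^\bullet$. So the cohomology modules of $\mathcal M^\bullet$ lie in the subcategory.
\end{proof}

\subsection{Syzygies from powers of endomorphisms}\label{sec2.2}

The power $A_\xi^k$ is defined only for $\xi\in\ker\pi$. The algebra $\mathcal C$ lets us extend it to all covectors.

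\begin{lemma}\label{lem:powers}
For each $k\geq1$ there is a syzygy $a^{(k)}$ of degree $k$ on the chart $B$, such that $a^{(k)}(\xi)=\delta(A_\xi^k)$ whenever $\pi\xi=0$.
\end{lemma}

\begin{proof}
Define $a^{(k)}$ by
\[\langle a^{(k)}(\xi),u\rangle=\Tr\big(\alpha(\xi)^k\,\tilde\kappa(u)\big),\qquad\xi\in\Omega,\ u\in T.\]
By \eqref{eq:chain} and the properties of $\Tr$,
\[\langle a^{(k)}(\xi),\pi\xi\rangle=\Tr\big(\alpha(\xi)^k\,d\alpha(\xi)\big)=\tfrac1{k+1}\Tr\big(d(\alpha(\xi)^{k+1})\big)=0.\]
The value on $\ker\pi$ is given by \eqref{eq:pair}.
\end{proof}

\begin{theorem}\label{thm:eq}
Let $A\in\End(V)$, and suppose that $(F,\delta A)\in\Char(M)$. Then the class of every generalized eigenspace of $A$ is a positive integer multiple of $v/h$. In particular, $A$ has at most $h$ eigenvalues.
\end{theorem}

\begin{proof}
Put $\xi=\delta A$. After adding a scalar we may assume $A=A_\xi$. A commutator in the finite-dimensional algebra $\End(V)$ cannot be a non-zero scalar. So an element commuting with $A$ modulo scalars commutes with $A$, and hence with $A^k$. Lemmas \ref{lem:lie}, \ref{lem:homotopy} and \ref{lem:powers} now give $\tr\ad(A^k)=0$ for all $k\geq1$. This also holds for $k=0$.

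The projector onto a generalized eigenspace $V'$ is a polynomial in $A$. Therefore $\chi(V,V')=0$ by Lemma \ref{lem:lie}, and we conclude by Lemma \ref{lem:pos}.
\end{proof}

\section{The criterion for holonomicity}\label{sec3}

The two parts of Theorem \ref{thm:A} are proved in Sections \ref{sec3.1} and \ref{sec3.2}. They reflect the difference between tame and wild curves.

\subsection{Nodal curves}\label{sec3.1}

Assume that $D$ is nodal. Then it is a smooth curve of genus one or a cycle of rational curves, possibly irreducible. We use the following consequence of the classification of complexes on these curves.

\begin{theorem}[Atiyah \cite{At}, Burban--Drozd \cite{BD}]\label{thm:tame}
There are countably many families of indecomposable perfect complexes on $D$, each parametrized by a smooth variety $\Lambda_j$ of dimension at most one, such that every indecomposable perfect complex occurs in one of them.
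\end{theorem}

\begin{lemma}\label{lem:count}
Let $Z\subset M$ be an irreducible subvariety. For general $F\in Z$, let $c=\dim\g_F$, and let $e$ be the number of indecomposable summands of $V$, counted with multiplicity. Then $\dim Z\le n-c+e-1$.
\end{lemma}

\begin{proof}
Choose a smooth variety $Z'$, \'etale over $Z$, carrying a universal family. Over $W=Z'\times\Pic^0(D)$ consider the family of complexes $V\otimes\mathcal L$. For each tuple $J=(j_1,\dots,j_e)$, there is a scheme $I_J$ of finite type parametrizing a point of $W$, a point of $\Lambda_{j_1}\times\dots\times\Lambda_{j_e}$, and an isomorphism from $V\otimes\mathcal L$ to the corresponding direct sum. Here we use the vanishing of the negative self-extensions of $V$, see \cite{Li}.

The images of these countably many schemes cover $W$, so one of them dominates $W$. The length of its tuple is the number $e$ in the statement. By generic smoothness, the Kodaira--Spencer map of $W$ has rank at most $e$ at a general point.

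The image of this map is $\kappa(T_FZ)+\mathrm{id}_V\otimes H^1(\cO_D)$. The first summand is traceless because $H^1(\cO_S)=0$. The trace is non-zero on the second because $r\ne0$. So $\dim\kappa(T_FZ)\le e-1$. By \eqref{eq:les}, the kernel of $\kappa$ has dimension $n-c$.
\end{proof}

\begin{lemma}\label{lem:corank}
For every $F\in M$ we have $\dim\g_F\ge h-1$.
\end{lemma}

\begin{proof}
We must show $\dim\End(V)\geq h$. Choose a projective smoothing of $D$ over a complete discrete valuation ring. Since $\Ext^2(V,V)=0$, the complex $V$ lifts to all orders, and the formal lift is algebraizable \cite[Section 3]{Li}. On the geometric generic fibre it has class $v$, and its self-extensions lie in degrees $0,1$. By semicontinuity we may therefore assume that $D$ is smooth.

Let $V=\bigoplus V_j$ with $V_j$ indecomposable. Each $\chi(V_j,V)=\hom(V_j,V)-\hom(V,V_j)$ is divisible by $h$. If one of them is non-zero, then $\dim\End(V)\ge h$. Otherwise $v(V_j)=m_jv/h$ with $\sum m_j=h$, and $\dim\End(V_j)=|m_j|$ by Atiyah's classification.
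\end{proof}

\begin{theorem}\label{thm:nodal}
If $D$ is nodal, then $\dim\Char(M)=n+h-1$.
\end{theorem}

\begin{proof}
Over the dense open set where $\pi$ has locally constant rank, Proposition \ref{prop:PS} gives $\Char(M)=\ker\pi$. So $\dim\Char(M)\ge n+h-1$ by Lemma \ref{lem:corank}.

For the opposite inequality, note that $\Char(M)$ is algebraic. Let $\Gamma$ be an irreducible component and $Z$ its image in $M$. Take $F\in Z$ general, with $c$ and $e$ as in Lemma \ref{lem:count}. The algebra $\End(V)$ has dimension $c+1$. Its semisimple quotient is a product of matrix algebras of sizes $m_j$, with $\sum m_j=e$. Taking eigenvalues in each factor gives a map
\[\End(V)\longrightarrow\prod_j\Sym^{m_j}\C\]
whose fibres have dimension $c+1-e$. The endomorphisms with at most $h$ distinct eigenvalues lie over a subset of dimension at most $h$, and they form a set stable under adding scalars. By Theorem \ref{thm:eq}, the fibre of $\Gamma$ over $F$ thus has dimension at most $c-e+h$. Hence
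\[\dim\Gamma\le(n-c+e-1)+(c-e+h)=n+h-1.\qedhere\]
\end{proof}

\subsection{Other curves}\label{sec3.2}

Now let $p\in D$ be neither a smooth point nor a node. Let $\cO=\C\{x,y\}$ be the analytic local ring of $S$ at $p$, with maximal ideal $\mathfrak m$. Let $f$ be an equation of $D$, and put $R=\cO/(f)$. For double points, the construction below compares $R$ with a larger ring modulo the conductor, as is usual in the study of tame and wild curves \cite{DG}.

\begin{lemma}\label{lem:wild}
For every $r\ge1$ there are uncountably many torsion free $\cO$-modules $N$ of rank $r$ such that the $R$-modules $N/fN$ are indecomposable and pairwise non-isomorphic.
\end{lemma}

\begin{proof}
Put $m=r+2$. We take $N$ to be the cokernel of an $(m+r)\times m$ matrix $P$ with entries in $\mathfrak m$ which has rank $m$ away from $p$. Such a module is torsion free, and $P$ reduces to a minimal free resolution of $N/fN$ over $R$. By a morphism $P\to P'$ we mean a pair of square matrices $(\Phi,\Psi)$ over $R$ with $\Phi P=P'\Psi$. Write $\Phi_0,\Psi_0$ for their constant terms. It suffices to find uncountably many pairwise non-isomorphic $P$ without non-trivial idempotent endomorphisms. By Nakayama's lemma, an idempotent is trivial if its constant term is.\\

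\textbf{Case 1:} $f\in\mathfrak m^3$. A matrix of quadratic forms in $x,y$ is a representation of the Kronecker quiver with three arrows. The vector $(m,m+r)$ is an imaginary root, since $m^2+(m+r)^2-3m(m+r)<0$. So there are uncountably many non-isomorphic indecomposable such matrices $Q$ \cite{Ka}.

Let $P=Q+x^3C+y^3C'$, with $C,C'$ general constant matrices. The matrices of rank less than $m$ have codimension $r+1\ge2$, so $P$ has rank $m$ on a punctured neighbourhood of $p$. Reducing modulo $\mathfrak m^3$ shows that the constant term of a morphism $P\to P'$ is a morphism of representations $Q\to Q'$. These matrices are therefore as required.\\

\textbf{Case 2:} $f\notin\mathfrak m^3$. We may assume $f=y^2-g(x)$ with $g\in x^3\C\{x\}$, possibly zero. Let
\[R'=\C\{x\}[\epsilon]/(\epsilon^2-g/x^2),\]
and embed $R$ in $R'$ by $y=x\epsilon$. Then $R'$ is local, $x$ is not a zero divisor in it, $xR'$ is the maximal ideal of $R$, and $R'/xR'=\C[\epsilon]/(\epsilon^2)$.

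With $E_{ij}$ denoting the elementary matrices, put
\[\Delta=\sum_{i=1}^mx^iE_{ii},\qquad X=\sum_{i=1}^{m-1}E_{i,i+1},\qquad Y_\lambda=\lambda E_{m,m-1}+\sum_{j=1}^rE_{m+j,j}.\]
Here $\lambda\in\C$, the matrix $\Delta$ has size $(m+r)\times m$, and $X,Y_\lambda$ are square of sizes $m$ and $m+r$. The matrix
\[P_\lambda=(1+\epsilon Y_\lambda)\,\Delta\,(1+\epsilon X)\]
has entries in $xR'\subset R$, and has rank $m$ on $D\setminus\{p\}$. Lift it to $\cO$ and add $fC$ for a general constant matrix $C$. By the same codimension count as in Case 1, the lift has rank $m$ on a punctured neighbourhood of $p$.

Let $(\Phi,\Psi):P_\lambda\to P_\mu$ be a morphism. Then $\Phi'\Delta=\Delta\Psi'$, where
\[\Phi'=(1+\epsilon Y_\mu)^{-1}\Phi(1+\epsilon Y_\lambda),\qquad\Psi'=(1+\epsilon X)\Psi(1+\epsilon X)^{-1}.\]
Comparing powers of $x$, we obtain the following congruences modulo $xR'$, for $j\le m$:
\[\Phi'_{ij}\equiv0\ \ (i>j),\qquad\Psi'_{ij}\equiv0\ \ (i<j),\qquad\Phi'_{jj}\equiv\Psi'_{jj}.\]
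On the other hand,
\[\Phi'\equiv\Phi_0+\epsilon(\Phi_0Y_\lambda-Y_\mu\Phi_0),\qquad\Psi'\equiv\Psi_0+\epsilon(X\Psi_0-\Psi_0X).\]
Thus $\Psi_0$ is lower triangular, and the first $m$ columns of $\Phi_0$ vanish below the diagonal. We now read off the coefficients of $\epsilon$.
\begin{itemize}
\item The entries $(i,i+1)$ of $\Psi'$ show that all diagonal entries of $\Psi_0$ equal one number $\gamma$. So do the first $m$ diagonal entries of $\Phi_0$.
\item The entries $(m+i,j)$ of $\Phi'$, for $i,j\le r$, give $(\Phi_0)_{m+i,m+j}=(\Phi_0)_{ij}$. So $\Phi_0$ is upper triangular with all diagonal entries $\gamma$.
\item The entry $(m,m-1)$ of $\Phi'$ gives $\gamma\lambda=\gamma\mu$.
\end{itemize}
Hence every idempotent endomorphism of $P_\lambda$ is trivial, and $P_\lambda\cong P_\mu$ implies $\lambda=\mu$.
\end{proof}

\begin{theorem}\label{thm:wild}
If $D$ is not nodal, then $M_H(r,c_1,c_2)$ is not holonomic for all sufficiently large $c_2$.
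\end{theorem}

\begin{proof}
There is a slope stable vector bundle $G$ of rank $r$ and first Chern class $c_1$ \cite{LQ}. Each module $N$ of Lemma \ref{lem:wild} has finite colength in $N^{**}\cong\cO^r$, and uncountably many have the same colength $\ell$. Let $c_2\ge c_2(G)+\ell$. For each of these modules choose a subsheaf $F\subset G$ with stalk $N$ at $p$, such that the rest of $G/F$ has length $c_2-c_2(G)-\ell$ and is supported off $D$. Then $F$ is slope stable, so it lies in $M_H(r,c_1,c_2)$.

The sheaf $V=F|_D$ is indecomposable at $p$ and locally free elsewhere. As $D$ is connected, $V$ is indecomposable. So $F$ lies on a characteristic leaf by Corollary \ref{cor:leaves}.

By \eqref{eq:chain}, the Kodaira--Spencer class of the restricted family vanishes along every Hamiltonian vector field. Hence the isomorphism class of $V$ is constant on each leaf; see also \cite{Ra}. We have thus found uncountably many characteristic leaves, and Proposition \ref{prop:PS} shows that the moduli space is not holonomic.
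\end{proof}

\section{Applications: Poisson cohomology and deformations}\label{sec4}

In Sections \ref{sec4.1} and \ref{sec4.2} we assume that $D$ is smooth, $h=1$ and $M$ is projective. By \eqref{eq:les}, the symplectic locus $U\subset M$ consists of the $F$ for which $V$ is simple. Section \ref{sec4.3} illustrates the main theorems on the plane.

\subsection{Poisson cohomology}\label{sec4.1}

We show that $M\setminus U$ contributes nothing to the Poisson cohomology. The weight argument is of the kind used for unstable strata in \cite{Te}. Here all sheaves are algebraic, which does not change $H_\pi^\bullet(M)$ by GAGA.

\begin{lemma}\label{lem:local}
For every closed point $F\in M\setminus U$, the local cohomology complex $R\Gamma_F(\wedge^\bullet T_M,d_\pi)$ is acyclic.
\end{lemma}

\begin{proof}
An indecomposable complex of primitive class on $D$ is simple, so $V$ is decomposable. By Lemma \ref{lem:pos}, two of its indecomposable summands have non-zero Euler pairing. These have different phases for slope stability on $D$, and by \eqref{eq:RR} there is a non-zero map between them.

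Group the summands of $V$ as $V_1\oplus\dots\oplus V_q$ in order of strictly increasing phase, and let $A$ act on $V_j$ by the scalar $j$. Since $\Hom(V_j,V_i)=0$ for $j>i$, the eigenvalues of $\ad A$ are non-negative integers. Their sum $w$ is positive by the previous paragraph.

By Lemma \ref{lem:lie}, we may choose a local function $\tau$ with $d\tau(F)=\pm\delta A$ such that $\ad(d\tau(F))$ has these eigenvalues on $\g_F$. We may also arrange that $\tau$ has zero Hessian along the leaf through $F$. The Hamiltonian vector field of $\tau$ then vanishes at $F$, and it acts on $T^*_FM$ with non-negative eigenvalues of sum $w$.

The terms of the local cohomology complex are $H^n_F(\cO_M)\otimes\wedge^jT_M$. Each has an exhaustive filtration, preserved by this vector field, with graded pieces
\[\wedge^nT_FM\otimes\Sym^lT_FM\otimes\wedge^jT_FM,\qquad l\ge0.\]
The Lie derivative acts on them with eigenvalues at most $-w$, so it is invertible. It is also null-homotopic, being the anticommutator of $d_\pi$ and contraction with $d\tau$.
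\end{proof}

\begin{theorem}\label{thm:coh}
Restriction to $U$ gives an isomorphism $H^\bullet_\pi(M)\cong H^\bullet(U,\C)$.
\end{theorem}

\begin{proof}
Let $Y=M\setminus U$. By Theorem \ref{thm:nodal}, the complex $\mathcal M^\bullet$ has holonomic cohomology, and hence so does $R\Gamma_Y\mathcal M^\bullet$. Suppose the latter is non-zero. Then $R\Gamma_F\mathcal M^\bullet\neq0$ for a general closed point $F$ of a component of its support. By Kashiwara's equivalence, this complex stays non-zero after applying $\otimes^L_{\cD_M}\cO_M$. This contradicts Lemma \ref{lem:local}.

So $R\Gamma_Y\mathcal M^\bullet=0$, and therefore $H^\bullet_\pi(M)=H^\bullet_\pi(U)$. On $U$, the tensor $\pi$ identifies the Poisson complex with the algebraic de Rham complex, which computes $H^\bullet(U,\C)$ by Grothendieck's comparison theorem.
\end{proof}

\subsection{Deformations}\label{sec4.2}

\begin{cor}\label{cor:def}
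If $h^1(\cO_M)=h^2(\cO_M)=0$, then the versal deformation of $(M,\pi)$ has a smooth base of dimension $b_2(U)$.
\end{cor}

\begin{proof}
Under this hypothesis, the deformations are governed by the Dolbeault resolution of the dg Lie algebra $(\wedge^\bullet T_M[1],d_\pi)$, and the tangent space is $H^2_\pi(M)$ \cite[Section 2.1]{PS}. By Theorem \ref{thm:coh}, restriction to $U$ is a quasi-isomorphism of dg Lie algebras. On $U$, the algebra is isomorphic to the de Rham complex with the Koszul bracket. This is quasi-isomorphic to an abelian dg Lie algebra \cite{FM}, so all obstructions vanish.
\end{proof}

\subsection{An example on the plane}\label{sec4.3}

On $\pp$ we have $h=\gcd(r,3c_1)$. So for a nodal cubic, a moduli space of either type is holonomic exactly when $\gcd(r,c_1)=1$ and $3\nmid r$. In particular, holonomicity is preserved by wall-crossing.

Take $r=2$, $c_1=-1$ and $D$ smooth, so that $v=(2,-3)$. Consider a sheaf $F$ with
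\[V=\mathcal L_1\oplus\mathcal L_2\oplus\cO_p,\qquad\deg\mathcal L_1=-3,\quad\deg\mathcal L_2=-1.\]
With the determinant fixed, such $V$ have two moduli, so the modular vector field cannot act on the corresponding leaves with finitely many orbits. Let $A\in\End(V)$ have eigenvalues $\lambda_1,\lambda_2,\lambda_3$ on the three summands. Lemma \ref{lem:lie} gives
\[\tr\ad(A^k)=-3\lambda_1^k+\lambda_2^k+2\lambda_3^k.\]
Normalize $\lambda_1=0$. The equation for $k=1$, which is the one found in \cite{PS}, leaves the line $\lambda_2=-2\lambda_3$. The equation for $k=2$ then reads $6\lambda_3^2=0$. So $A$ is nilpotent, and the two conditions on the eigenvalues offset the two moduli of $V$.

\begin{thebibliography}{ABCH}

\bibitem[ABCH]{ABCH} D.~Arcara, A.~Bertram, I.~Coskun and J.~Huizenga. The minimal model program for the Hilbert scheme of points on $\mathbb P^2$ and Bridgeland stability. \emph{Adv. Math.} 235, 2013.

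\bibitem[At]{At} M.~F. Atiyah. Vector bundles over an elliptic curve. \emph{Proc. London Math. Soc.} 7, 1957.

\bibitem[Bo]{Bo} F.~Bottacin. Poisson structures on moduli spaces of sheaves over Poisson surfaces. \emph{Invent. Math.} 121, 1995.

\bibitem[BD]{BD} I.~Burban and Yu.~Drozd. Coherent sheaves on rational curves with simple double points and transversal intersections. \emph{Duke Math. J.} 121, 2004.

\bibitem[DG]{DG} Yu.~Drozd and G.-M. Greuel. Tame and wild projective curves and classification of vector bundles. \emph{J. Algebra} 246, 2001.

\bibitem[FM]{FM} D.~Fiorenza and M.~Manetti. Formality of Koszul brackets and deformations of holomorphic Poisson manifolds. \emph{Homology Homotopy Appl.} 14, 2012.

\bibitem[GM]{GM} L.~Gorodetsky and N.~Markarian. On conormal Lie algebras of Feigin--Odesskii Poisson structures. arXiv:2403.02805.

\bibitem[Ka]{Ka} V.~G. Kac. Infinite root systems, representations of graphs and invariant theory. \emph{Invent. Math.} 56, 1980.

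\bibitem[La]{La} G.~Laumon. Un analogue global du c\^one nilpotent. \emph{Duke Math. J.} 57, 1988.

\bibitem[LZ1]{LZ1} C.~Li and X.~Zhao. Birational models of moduli spaces of coherent sheaves on the projective plane. \emph{Geom. Topol.} 23, 2019. Section numbers refer to the arXiv version of March 2016.

\bibitem[LZ2]{LZ2} C.~Li and X.~Zhao. Smoothness and Poisson structures of Bridgeland moduli spaces on Poisson surfaces. arXiv:1612.02729.

\bibitem[LQ]{LQ} W.-P. Li and Z.~Qin. Stable vector bundles on algebraic surfaces. \emph{Trans. Amer. Math. Soc.} 345, 1994.

\bibitem[Li]{Li} M.~Lieblich. Moduli of complexes on a proper morphism. \emph{J. Algebraic Geom.} 15, 2006.

\bibitem[MP]{MP} N.~Markarian and A.~Polishchuk. Compatible Feigin--Odesskii Poisson brackets. arXiv:2207.07770.

\bibitem[MPS1]{MPS1} M.~Matviichuk, B.~Pym and T.~Schedler. A local Torelli theorem for log symplectic manifolds. arXiv:2010.08692.

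\bibitem[MPS2]{MPS2} M.~Matviichuk, B.~Pym and T.~Schedler. Holonomic Poisson geometry of Hilbert schemes. arXiv:2212.14763.

\bibitem[PS]{PS} B.~Pym and T.~Schedler. Holonomic Poisson manifolds and deformations of elliptic algebras. arXiv:1707.06035.

\bibitem[Ra]{Ra} E.~M. Rains. Birational morphisms and Poisson moduli spaces. arXiv:1307.4032.

\bibitem[Ran]{Ran} Z.~Ran. Deformations of holomorphic pseudo-symplectic Poisson manifolds. \emph{Adv. Math.} 304, 2017.

\bibitem[Te]{Te} C.~Teleman. The quantization conjecture revisited. \emph{Ann. of Math.} 152, 2000.

\bibitem[Ty]{Ty} A.~N. Tyurin. Symplectic structures on the varieties of moduli of vector bundles on algebraic surfaces with $p_g>0$. \emph{Math. USSR-Izv.} 33, 1989.

\bibitem[We]{We} A.~Weinstein. The local structure of Poisson manifolds. \emph{J. Differential Geom.} 18, 1983.

\end{thebibliography}

\end{document}
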